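\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\aaf}{\mathfrak a}
\newcommand{\N}{\mathbb N}
\newcommand{\ux}{\underline{x}}
\DeclareMathOperator{\SM}{MinGen}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title[Monomial Rings with Relations in Two or Three Variables]
{On the Poincar\'e-Betti Series and the Golod Property of Monomial Rings
with Relations in Two or Three Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a quadratic monomial ideal $\aaf$ in a polynomial ring $S$, J\"ollenbeck
described the Poincar\'e-Betti series of $A=S/\aaf$ and showed that $A$ is Golod
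if and only if the product on its Koszul homology is trivial. We extend this
criterion to monomial ideals of arbitrary degree whose generators involve at most
two variables each. For these ideals we characterize the Golod property
combinatorially, and we determine exactly when the formula for the
Poincar\'e-Betti series extends. We then show that the bound two is optimal, even
if Massey products up to any fixed order are added to the criterion: for every
$r\ge3$ there is an ideal generated by squarefree cubic monomials whose first
nonzero Massey product has order $r$, over every field.
\end{abstract}

\maketitle

\section{Introduction}
Let $S=k[x_1,\ldots,x_n]$ be a polynomial ring over a field, let
$\aaf\subset(x_1,\ldots,x_n)^2$ be a monomial ideal with minimal monomial
generating set $\SM(\aaf)$, and put $A=S/\aaf$. For $I\subset\SM(\aaf)$ we write
$m_I$ for the least common multiple of $I$. The multigraded Poincar\'e-Betti
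series has the form
\[
P^A_k(\ux,t)=\sum_{i,\alpha}\dim_k\Tor^A_i(k,k)_\alpha\,\ux^\alpha t^i
=\frac{\prod_{i=1}^n(1+x_it)}{b_A(\ux,t)}
\]
with a polynomial $b_A$. The ring $A$ is Golod if $b_A$ equals
$1-\sum_{i\ge1,\alpha}\dim_kH_i(K^A)_\alpha\,\ux^\alpha t^{i+1}$, where $K^A$ is
the Koszul complex of $A$.

J\"ollenbeck conjectured a description of $b_A$ by matchings on the Taylor
resolution. He proved it for quadratic ideals and deduced the following criterion
for them \cite[Theorem 7.6, Corollaries 7.7 and 8.2]{Jo}:
\begin{equation}\label{crit}
A\text{ is Golod}\quad\Longleftrightarrow\quad
H_{\ge1}(K^A)\cdot H_{\ge1}(K^A)=0.
\end{equation}
Berglund \cite{Be} computed $b_A$ in general, in terms of the homology of certain
simplicial complexes. Criterion \eqref{crit} was claimed for all monomial ideals
in \cite{BJ}, but Katth\"an \cite{Ka} found a ring with trivial product and a
nonzero triple Massey product. His ideal has generators of degree up to five,
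involving up to four variables; see also \cite{LP}. The criterion remains true
under smallness assumptions, for instance for $n\le4$, for regularity at most
four, or for at most seven generators \cite[Theorem 6.3]{Ka}. It also holds for
ideals with a simplicial minimal resolution \cite{Fra}.

In this paper we determine how far \eqref{crit} extends in terms of the size of
the individual generators. We say that $\aaf$ has \emph{support at most two} if
each minimal generator involves at most two variables. The degrees and $n$ are
arbitrary. This class contains the quadratic monomial ideals and the edge ideals
of weighted graphs and of weighted oriented graphs.

Section \ref{sec_massey} collects what we need on Massey products.

In Section \ref{sec_poin} we show that an ideal of support at most two satisfies
\begin{equation}\label{formula}
b_A(\ux,t)=\sum_{I\subset\SM(\aaf)}(-1)^{|I|}\,m_I\,(-t)^{|\supp m_I|}
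\end{equation}
if and only if no restriction of $A$ to a nonempty set of variables has depth
zero (Theorem \ref{thm_poin}). For squarefree quadratic ideals this is
Fr\"oberg's formula \cite{Fr1}, which is written with broken circuits in
\cite[Corollary 7.7]{Jo}. We deduce it from Berglund's theorem.

In Section \ref{sec_golod} we prove \eqref{crit} for all ideals of support at most
two (Theorem \ref{thm_golod}). We also give a combinatorial characterization,
which shows that for these ideals the Golod property does not depend on $k$. In
the squarefree case it reduces to Fr\"oberg's chordality condition \cite{Fr2}.
Our second condition is related to De Stefani's examples \cite{DS} and to the
necessary conditions of Dao and De Stefani \cite{DD}, who characterized the Golod
monomial ideals for $n=3$.

In Section \ref{sec_cubic} we construct, for every $r\ge3$, a non-Golod ideal
generated by squarefree cubics for which all Massey products of order less than
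$r$ vanish (Theorem \ref{thm_cubic}). So neither \eqref{crit} nor any variant
with Massey products of bounded order holds for generators of degree three or
for generators in three variables.

\section{Massey Products on the Koszul Homology}\label{sec_massey}
Write $\bar a=(-1)^{|a|+1}a$. A \emph{defining system} for classes
$h_1,\ldots,h_s\in H_{\ge1}(K^A)$ is a family $a_{ij}$, for $1\le i\le j\le s$ and
$(i,j)\ne(1,s)$, such that $a_{ii}$ is a cycle representing $h_i$ and
\begin{equation}\label{system}
\partial a_{ij}=\sum_{l=i+1}^{j}\bar a_{i,l-1}\,a_{lj}.
\end{equation}
Its \emph{value} is the class of the right hand side for $(i,j)=(1,s)$. The Massey
product of order $s$ is the set of all values. Condition $(B_s)$ says that all
Massey products of order at most $s$ are defined and equal to $\{0\}$. Thus
$(B_1)$ is empty and $(B_2)$ says that the product is trivial. We use the
following standard facts; see also \cite[Section 2]{Ka}.
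\begin{enumerate}
\item[(M1)] $A$ is Golod if and only if $(B_s)$ holds for all $s$ \cite{Go}.
\item[(M2)] Under $(B_{s-1})$, each Massey product of order $s$ has exactly one
element, and this element is multilinear in the $h_i$ \cite[\S2]{May}. It is then
enough to consider multihomogeneous classes and defining systems.
\item[(M3)] Prescribing the cycles $a_{ii}$ within their classes does not change
the set of values \cite[Theorem 3]{Kr}. The same proof applies to
multihomogeneous systems.
\item[(M4)] Under $(B_{s-1})$, the Massey product of $s$ multihomogeneous classes
vanishes unless their multidegrees have pairwise disjoint supports.
\end{enumerate}
For (M4) one computes in $T_\bullet\otimes_Sk$, where $T_\bullet$ is the Taylor
resolution. This differential graded algebra is unchanged by polarization, after
which it lives in squarefree multidegrees.

For a simplicial complex $\Delta$ let $\Lambda(\Delta)$ be the exterior algebra on
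its vertices modulo the non-faces. We call the number of vertices in a monomial
its \emph{weight}. With left multiplication $\delta$ by the sum of the vertices,
$\Lambda(\Delta)$ is the reduced cochain complex, and its cohomology in weight $w$
is $\tilde H^{w-1}(\Delta;k)$. We write $\Delta|_W$ for the induced subcomplex
on $W$.

Let $\alpha\in\N^n$ have support $U$, write $x_F=\prod_{v\in F}x_v$, and put
\[
\Delta_\alpha=\{F\subset U\mid x_F\,\ux^\alpha/x_U\notin\aaf\}.
\]
Let $e_v$ be the Koszul generators and $e_U$ their ordered product over $U$. Let
all symbols $v$ and $e_v$ anticommute, and read $v\,e_v$ as $x_v$. Then
$a\mapsto(\ux^\alpha/x_U)\,a\,e_U$ is an isomorphism of complexes
$\Lambda(\Delta_\alpha)\to K^A_\alpha$, taking weight $w$ to homological degree
$|U|-w$. If $\alpha$ and $\beta$ have disjoint supports, then
$\Delta_{\alpha+\beta}$ lies in the join $\Delta_\alpha*\Delta_\beta$. The product
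of $K^A$ then becomes the exterior product, up to a sign which depends only on
supports and weights. This is the description of Hochster and Baskakov; compare
\cite{BP}.

Now let $U_1,\ldots,U_s$ be disjoint nonempty sets of vertices of a complex
$\Delta$. A \emph{cochain system} on these \emph{blocks} is a family
$a_{ij}\in\Lambda(\Delta|_{U_i\cup\dots\cup U_j})$ satisfying \eqref{system}, with
$\delta$ for $\partial$ and the weight for the degree. If $a_{ll}$ has weight
$w_l$, then $a_{ij}$ has weight $1+\sum_{l=i}^j(w_l-1)$. The assignment
\[
a_{ij}\longmapsto(-1)^{\sum_{i\le l<l'\le j}|U_l|(w_{l'}-1)}\;
a_{ij}\,e_{U_i}\cdots e_{U_j}
\]
identifies cochain systems with multihomogeneous defining systems for the Stanley
Reisner ring $k[\Delta]$. The values correspond up to sign.

\section{The Poincar\'e-Betti Series for Ideals of Support Two}\label{sec_poin}
In this section and the next, $\aaf$ has support at most two. We write
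$\alpha|_W$ for the vector which agrees with $\alpha$ on $W$ and is zero
elsewhere.

\begin{Def}
A vector $\alpha\ne0$ is a \emph{socle degree} if $\Delta_\alpha=\{\emptyset\}$.
\end{Def}
For $U=\supp\alpha$ this says that $\ux^\alpha/x_U$ is a nonzero socle element of
the restriction $A/(x_v\mid v\notin U)$.

Suppose that $\emptyset\in\Delta_\alpha$. We draw arrows on $U=\supp\alpha$ as
follows: $u\to v$ if $u\ne v$ and $x_u^{\alpha_u-1}x_v^{\alpha_v}\in\aaf$, and
$v\to v$ if $x_v^{\alpha_v}\in\aaf$. We call $W\subset U$ \emph{closed} if each
element of $W$ receives an arrow from $W$. Unions of closed sets are closed.

\begin{Lem}\label{arrows}
Let $\emptyset\in\Delta_\alpha$ and $W\subset\supp\alpha$. Then
$\Delta_{\alpha|_W}$ is a flag complex. Its vertices are the $v\in W$ which
receive no arrow from $W$, and two vertices $u,v$ are adjacent if and only if
$x_u^{\alpha_u}x_v^{\alpha_v}\notin\aaf$. In particular, $\alpha|_W$ is a socle
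degree if and only if $W$ is closed and nonempty.
\end{Lem}
\begin{proof}
A monomial lies in $\aaf$ if and only if its restriction to some set of at most
two variables does.
\end{proof}

We recall Berglund's formula. The \emph{classes} of $I\subset\SM(\aaf)$ are the
components of the graph on $I$ which joins monomials with a common factor, and
$cl(I)$ is their number. Let $\bar I$ be the set of generators dividing the least
common multiple of some class of $I$. For $\Sigma=\bar\Sigma\ne\emptyset$ let
$V_\Sigma$ be the complex with basis $\{I\mid\bar I=\Sigma\}$, with $I$ in degree
$|I|$. Its differential is the simplicial boundary, with all other sets omitted.
Then \cite[Theorem 1]{Be} states that
\begin{equation}\label{berglund}
b_A=1+\sum_{\Sigma}m_\Sigma\,(-t)^{cl(\Sigma)}\sum_i\dim_kH_i(V_\Sigma)\,t^i.
\end{equation}
In the notation of \cite{Be}, $H_i(V_\Sigma)=\tilde H_{i-2}(\Delta'_\Sigma;k)$.
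Note that $V_\Sigma$ is the tensor product of the complexes belonging to the
classes of $\Sigma$.

The next lemma replaces the broken circuit matching of
\cite[Proposition 3.4]{Jo}.

\begin{Lem}\label{trees}
Let $\Sigma=\bar\Sigma$, $cl(\Sigma)=1$, $m_\Sigma=\ux^\alpha$ and
$U=\supp\alpha$. If no $\alpha|_W$ is a socle degree, then $H_i(V_\Sigma)=0$ for
$i\ne|U|-1$.
\end{Lem}
\begin{proof}
A pure power in $\Sigma$ would equal $x_v^{\alpha_v}$, by minimality of the
generators, and would give a socle degree. So $\Sigma$ is the edge set of a
multigraph on $U$. Say that an edge \emph{covers} $v$ if $x_v^{\alpha_v}$ divides
it. The basis of $V_\Sigma$ consists of the connected subgraphs covering all of
$U$.

Let $\Phi\subset\Sigma$ be a forest. Call an edge $e$ \emph{admissible} if both
its ends are covered by $\Phi\cup\{e\}$. For a set $D\supset\Phi$ of admissible
edges let $V(\Phi,D)$ be the subquotient of $V_\Sigma$ spanned by the $I$ with
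$I\cap D=\Phi$. We show by descending induction on $|D|$ that $V(\Phi,D)$ has
homology only in degree $|U|-1$. The lemma is the case $D=\emptyset$.

Suppose that there is an admissible edge $e\notin D$. If a path in $\Phi$ joins
its ends, then $\Phi$ covers these ends. Adding or removing $e$ then preserves the
basis, so the complex is acyclic. Otherwise $V(\Phi,D)$ has the subcomplex
$V(\Phi,D\cup\{e\})$ with quotient $V(\Phi\cup\{e\},D\cup\{e\})$, and induction
applies.

Suppose now that $D$ contains all admissible edges. Let $Z$ be the set of vertices
not covered by $\Phi$. If $Z=\emptyset$, then $D=\Sigma$, and the complex is zero
or has the spanning tree $\Phi$ as its basis. So let $Z\ne\emptyset$ and let $I$
be a basis element. Each $v\in Z$ is covered by an edge of $I\setminus D$. This
edge is not admissible, so its other end lies in $Z$ and is not covered by it.
Following such edges we find a cycle in $I$, with vertex set $W\subset Z$, such
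that $x_v\,\ux^{\alpha|_W}/x_W\in\aaf$ for all $v\in W$. Since $\alpha|_W$ is not a
socle degree, some generator $e'$ divides $\ux^{\alpha|_W}/x_W$. The edge $e'$ has
its ends on the cycle and covers no vertex. In particular $e'\in\Sigma\setminus D$.

Filter $V(\Phi,D)$ by the number of edges of $I$ which cover some vertex. The
associated graded complex splits according to the set of these edges. In each
summand we can use one fixed cycle and one fixed $e'$. Adding or removing $e'$
preserves the basis of the summand, so all summands are acyclic.
\end{proof}

\begin{Thm}\label{thm_poin}
Let $\aaf$ have support at most two. Then Equation \eqref{formula} holds if and
only if there is no socle degree.
\end{Thm}
\begin{proof}
If there is no socle degree, then by Lemma \ref{trees} each $V_\Sigma$ has
homology only in degree $|\supp m_\Sigma|-cl(\Sigma)$. Taking Euler
characteristics, we see that the summand of $\Sigma$ in \eqref{berglund} is
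$m_\Sigma(-t)^{|\supp m_\Sigma|}\sum_{\bar I=\Sigma}(-1)^{|I|}$. This gives
\eqref{formula}.

Conversely, let $\alpha$ be a socle degree whose support has the least possible
size $N$. Then $H_N(T_\bullet\otimes k)_\alpha\ne0$. The sets with $cl(I)\ge2$ span
a subcomplex of $(T_\bullet\otimes k)_\alpha$. It is filtered by the $V_\Sigma$
with $m_\Sigma=\ux^\alpha$ and $cl(\Sigma)\ge2$. By Lemma \ref{trees} these have
homology only in degree $N-cl(\Sigma)<N$, so they contribute only multiples of
$\ux^\alpha t^N$ to \eqref{berglund}. The quotient is the unique $V_\Sigma$ with
$m_\Sigma=\ux^\alpha$ and $cl(\Sigma)=1$, and it must have $H_N\ne0$. Hence
$\ux^\alpha t^{N+1}$ occurs in $b_A$, and \eqref{formula} fails.
\end{proof}

\begin{Ex}
Let $\aaf$ be generated by monomials $(x_ux_v)^{d_{uv}}$ with $u\ne v$. An arrow
$u\to v$ forces $\alpha_u>d_{uv}=\alpha_v$, so no nonempty set is closed. Hence
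\eqref{formula} holds for the edge ideal of every edge-weighted graph. Since
$\sum_I(-1)^{|I|}m_I$ is the numerator of the multigraded Hilbert series, this
series determines $P^A_k$.
\end{Ex}

\section{The Golod Property for Ideals of Support Two}\label{sec_golod}
We now allow socle degrees.

\begin{Thm}\label{thm_golod}
Let $\aaf$ have support at most two. The following are equivalent:
\begin{enumerate}
\item $A$ is Golod.
\item The product on $H_{\ge1}(K^A)$ is trivial.
\item Both of the following conditions hold.
\begin{enumerate}
\item The $1$-skeleton of every $\Delta_\alpha$ is a chordal graph.
\item If $\beta$ is a socle degree, $\gamma\ne0$ has support disjoint from that of
$\beta$, and $\Delta_\gamma$ is $\{\emptyset\}$ or disconnected, then
$\Delta_{\beta+\gamma}\ne\Delta_\gamma$.
\end{enumerate}
\end{enumerate}
\end{Thm}
\begin{proof}
By (M1), (1) implies (2).

Assume (2). Let $v_1,\ldots,v_l$, with $l\ge4$, be a chordless cycle of
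$\Delta_\alpha$. By Lemma \ref{arrows} we have
$\Delta_{\alpha|_W}=\Delta_\alpha|_W$ for all $W\subset\{v_1,\ldots,v_l\}$. Now
$v_1$ is a cocycle on $\{v_1,v_3\}$ and $v_2$ is a cocycle on
$\{v_2,v_4,\ldots,v_l\}$. Their product generates the first cohomology of the
cycle, a contradiction. This proves (a). If (b) fails, then multiplication by
$1\in\Lambda(\Delta_\beta)$ is injective on the nonzero cohomology of
$\Lambda(\Delta_\gamma)$, again a contradiction.

Assume (3). The flag complex of a chordal graph has contractible components. So
all nonzero multihomogeneous classes have weight $0$ or $1$. Let $s\ge2$ be
minimal such that $(B_s)$ fails. By (M2) and (M4) there is a nonzero Massey product
of classes with weights $w_1,\ldots,w_s$, whose multidegrees have disjoint
supports $U_1,\ldots,U_s$. Let $\alpha$ be its multidegree and $U=\supp\alpha$.
Then $\emptyset\in\Delta_\alpha$, and the weight of the product is
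\[
w=w_1+\dots+w_s-s+2\in\{0,1\}.
\]
Hence exactly $2-w$ of the $w_l$ are zero. If $w_l=0$, then $\alpha|_{U_l}$ is a
socle degree, so $U_l$ is closed.

If $w=0$, we get two disjoint nonempty closed sets. Their union is closed, which
contradicts (b).

If $w=1$, then $\Delta_\alpha$ is disconnected, and the largest closed set $Z$ is
nonempty. By maximality no arrow leads from $Z$ to $U\setminus Z$. Lemma
\ref{arrows} gives $\Delta_{\alpha|_{U\setminus Z}}=\Delta_\alpha$. This
contradicts (b) for $\beta=\alpha|_Z$ and $\gamma=\alpha|_{U\setminus Z}$.
\end{proof}

\begin{Cor}
For ideals of support at most two, the Golod property is independent of $k$.\qed
\end{Cor}
This proves the last assertion of \cite[Conjecture 8.7]{Jo} for these ideals. It
fails as soon as squarefree cubics are allowed, as a triangulation of the real
projective plane shows \cite[Example 4.2]{Ka2}. The strong $\gcd$-condition
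proposed in that conjecture cannot replace (3). Indeed, De Stefani's ideal
$(x,y,z,w)(x^2,y^2,z^2,w^2)$ satisfies it \cite{DS}, but violates (b) with
$\beta=(2,2,0,0)$ and $\gamma=(0,0,2,2)$.

\section{Ideals Generated in Degree Three}\label{sec_cubic}
\begin{Thm}\label{thm_cubic}
For every $r\ge3$ there is a simplicial complex $\Delta$, all of whose minimal
non-faces have three elements, such that over every field $k[\Delta]$ satisfies
$(B_{r-1})$ but not $(B_r)$. In particular, $k[\Delta]$ is not Golod.
\end{Thm}

Together with Theorem \ref{thm_golod} this gives:

\begin{Cor}
Let $c,s\ge2$. Condition $(B_s)$ implies the Golod property for all monomial
ideals whose generators involve at most $c$ variables each, if and only if $c=2$.
The same holds for ideals generated in degrees at most $c$.\qed
\end{Cor}

We start from a small complex $B$ which carries an explicit cochain system of
order $r$. We fill a sphere in one of its links with a grid, which makes the value
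of the system nonzero. This would also create products of lower order. To remove
them we attach cones and identify their apexes with points of the grid. The number
of vertices is $2^{O(r^2)}$; we have not tried to minimize it.

\subsection{Construction of the Complex}
Let $X=\{x_1,\ldots,x_r\}$. For $J\subset[r]$ put $Y_J=\{p_j,q_j\mid j\in J\}$, and
let $Y=Y_{[r]}$. Let $O_J$ be the flag complex on $Y_J$ whose non-edges are the
pairs $\{p_j,q_j\}$. It is a sphere, and its reduced cohomology is spanned by the
ordered product $p_J=\prod_{j\in J}p_j$. Let $B$ be the complex on $X\cup Y$ with
minimal non-faces
\[
\{x_i,p_j,q_j\},\qquad 1\le i\le j\le r.
\]
Let $B_i$ be the flag complex on $Y$ with non-edges $\{p_j,q_j\}$ for $j\ge i$.

\medskip\noindent\emph{The grid.}
Put $\nu=2^r+2r$ and $\Gamma=[\nu]^r$. For $\emptyset\ne C\subsetneq[r]$ let
\[
\epsilon(C)=\sum_{l\in C}2^{l-1},\qquad
F_C=\{g\in\Gamma\mid g_l=\epsilon(C)\text{ for all }l\in C\}.
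\]
Since $\epsilon$ is injective, the sets $C$ for which $F_C$ contains a given point
are pairwise disjoint. For $2\le j\le r$ let $z_j\in\Gamma$ be the point with all
coordinates equal to $2^r+2j-2$, and put
$\Gamma_0=\Gamma\setminus\{z_2,\ldots,z_r\}$. Let $N_j$ be the set of points at
distance one from $z_j$ in the maximum norm. Then $N_j\subset\Gamma_0$, and
$N_j\cup\{z_j\}$ meets no $F_C$.

Let $Y'=\{p'_j,q'_j\mid j\in[r]\}$ be a copy of $Y$. We assign a \emph{box} in
$[-1,\nu+1]^r$ to each element of $Y'\cup\Gamma$:
\[
g\mapsto\prod_l\,[g_l-1,g_l],\qquad
p'_j\mapsto\{\xi\mid\xi_j\le0\},\qquad q'_j\mapsto\{\xi\mid\xi_j\ge\nu\}.
\]

\medskip\noindent\emph{The caps.}
The \emph{caps} are the elements of $Y'$ and the pairs $(g,C)$ with $g\in F_C$.
For $i\in[r]$ put
\[
c_i(p'_j)=c_i(q'_j)=[r]\setminus\{j\},\qquad
c_i(g,C)=\begin{cases}C\setminus\{i\}&\text{if }i=\min C>1,\\
C&\text{otherwise.}\end{cases}
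\]
We define flag complexes $L_1,\ldots,L_r$. The vertices of $L_i$ are the elements
of $Y$ and the caps. Its edges are those of $B_i$ and the pairs $\{v,y\}$ with $v$
a cap and $y\in Y_{c_i(v)}$. For $i=1$ only, we add the vertices $\Gamma$, the
edges $\{p_j,p'_j\}$ and $\{q_j,q'_j\}$, and all pairs in $Y'\cup\Gamma$ whose
boxes meet.

\medskip\noindent\emph{The complexes $\Theta$ and $\Delta$.}
Let $E$ be the union of the full simplices on the sets
\begin{equation}\label{E}
Y\cup Y',\qquad Y'\cup\Gamma_0,\qquad \{z_j\}\cup N_j,\qquad \{(g,C)\}\cup Y_C.
\end{equation}
Each of these simplices meets the union of the preceding ones in a single face.
Hence $E$ is flag, and by the Mayer-Vietoris sequence
\begin{equation}\label{Eacyclic}
\tilde H^d(E|_W;k)=0\quad\text{for all $W$ and all $d\ge1$}.
\end{equation}
All edges of $L_i$ lie in $E$, so $L_i\subset E$. We put
\[
\Theta=B\cup E\cup\bigcup_{i=1}^r x_i*L_i.
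\]
The faces of $\Theta$ which miss $X$ are those of $E$. The faces meeting $X$ in
$x_i$ alone are the sets $\{x_i\}\cup\tau$ with $\tau\in L_i$. All other faces lie
in $B=\Theta|_{X\cup Y}$.

Let $V=X\cup Y\cup Y'\cup\Gamma_0$. We map the vertices of $\Theta$ onto $V$ by
\[
f(g,C)=g,\qquad f(z_j)=x_j,\qquad f(v)=v\quad\text{for }v\in V.
\]

\begin{Def}
$\Delta$ is the union of $f(\Theta)$ and the complete graph on $V$.
\end{Def}

\begin{Lem}\label{lift}
The map $f$ is injective on each face of $\Theta$ and induces a bijection between
the faces of $\Theta$ and of $\Delta$ with at least three vertices. All minimal
non-faces of $\Delta$ have three elements.
\end{Lem}
\begin{proof}
A vertex set is a face of $\Theta$ as soon as all its subsets with at most three
elements are. If it contains at most one vertex of $X$, this holds because $E$ and
the $L_i$ are flag. Otherwise it must lie in $X\cup Y$, and we use the definition
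of $B$.

Two kinds of vertices $v\in V$ have several preimages.
\begin{itemize}
\item Let $v=g\in\bigcup F_C$. The neighbors of $g$ in $\Theta$ lie in
$\{x_1\}\cup Y'\cup\Gamma_0$. Those of $(g,C)$ lie in $X\cup Y_C$, and the sets $C$
which occur are disjoint. Put $Z_v=X$.
\item Let $v=x_j$ with $j\ge2$. The neighbors of $x_j$ are mapped into
$X\cup Y\cup Y'\cup\bigcup F_C$. Those of $z_j$ lie in $\{x_1\}\cup N_j$. Put
$Z_v=\{x_1\}$.
\end{itemize}
Distinct preimages of $v$ are not adjacent, so $f$ is injective on faces. The
images of their sets of neighbors meet only inside $Z_v$. Moreover, no triangle of
$\Delta$ consists of $v$ and two elements of $Z_v$.

Let $\sigma\subset V$ have at least three elements, and suppose that all its
triples lie in $\Delta$. Let $v\in\sigma$ have several preimages. Each
$u\in\sigma\setminus(Z_v\cup\{v\})$ determines a unique preimage of $v$ which is
adjacent to a preimage of $u$. Two such vertices $u,u'$ determine the same one,
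because $\{v,u,u'\}$ lifts to $\Theta$. Every triple of $\sigma$ through $v$
contains such a $u$. Hence all lifts of triples of $\sigma$ through $v$ use the
same preimage of $v$. So $\sigma$ has a unique lift all of whose triples are faces,
and this lift is a face of $\Theta$. Both remaining assertions follow.
\end{proof}

\begin{Lem}\label{null}
The inclusion of $B_1=O_{[r]}$ in $L_1$ is null-homotopic.
\end{Lem}
\begin{proof}
For each face $\sigma$ of $O_{[r]}$, the union of $\sigma$ with its copy in $Y'$ is
a face of $L_1$. So the inclusion is homotopic to a map into
$L_1|_{Y'\cup\Gamma}$. Boxes which meet pairwise have a common point. Hence this
complex is the nerve of our cover of $[-1,\nu+1]^r$, and it is contractible by the
nerve theorem.
\end{proof}

\begin{Lem}\label{retract}
Let $W$ be a union of fibers of $f$ with $W\cap Y=Y_J$, where $J\ne\emptyset$, and
let $i\le\min J$. Assume that
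\begin{enumerate}
\item[(a)] no cap $v\in W$ satisfies $c_i(v)\supset J$, and
\item[(b)] $J\ne[r]$ or $\Gamma\not\subset W$.
\end{enumerate}
Then there is a simplicial retraction $\rho:L_i|_W\to O_J$.
\end{Lem}
\begin{proof}
We have $L_i|_{Y_J}=O_J$. We must extend the identity so that no edge is mapped
onto a pair $\{p_l,q_l\}$. If $p'_l$ or $q'_l$ lies in $W$, then $l\in J$ by (a),
and we send this vertex to $p_l$ or $q_l$, respectively. Any other cap $v$ is sent
to $q_l$ for some $l\in J\setminus c_i(v)$. This settles all edges which miss
$\Gamma$, and hence the case $i\ge2$.

Let $i=1$. There is an $h\in[\nu]^J$ which is not the projection of a point of
$W\cap\Gamma$. For $J=[r]$ this is (b). Otherwise take $h_l=\epsilon(J)$ for all
$l$: a point $g\in W\cap F_J$ would give $(g,J)\in W$, contrary to (a). For
$g\in W\cap\Gamma$ let $l\in J$ be minimal with $g_l\ne h_l$. Send $g$ to $p_l$ if
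$g_l<h_l$, and to $q_l$ otherwise. The box of an element of $Y'\cup\Gamma$ sent to
$p_l$ lies in $\{\xi_l\le h_l-1\}$. The box of one sent to $q_l$ lies in
$\{\xi_l\ge h_l\}$. So two such elements are not adjacent.
\end{proof}

\subsection{The Cochains of $\Theta$}
Let $W$ be a set of vertices of $\Theta$, and put $T=\{i\mid x_i\in W\}$. Let $R_W$
be the ideal of $\Lambda(\Theta|_W)$ generated by the $x_i$ with $i\in T$. It is
the kernel of the restriction to $E|_W$. By \eqref{Eacyclic},
\begin{equation}\label{relative}
H^w(R_W)\to H^w(\Lambda(\Theta|_W))\quad
\text{is onto for $w=2$ and bijective for $w\ge3$.}
\end{equation}
The square $R_W^2$ is spanned by the faces with at least two vertices in $X$. We
get an exact sequence of complexes
\begin{equation}\label{ses}
0\to R_W^2\to R_W\to\bigoplus_{i\in T}x_i\,\Lambda(L_i|_W)\to0.
\end{equation}
Restriction to $B$ maps it to the analogous sequence for the ideal
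$R^B_W\subset\Lambda(B|_W)$. That sequence has the same left hand term, and has
$B_i$ in place of $L_i$.

\begin{Lem}\label{base}
The complex $R^B_W$ has no cohomology in weights $\ge2$, unless $T\ne\emptyset$ and
$W\cap Y=Y_J$ with $J\ne\emptyset$ and $\max T\le\min J$. In that case its
cohomology is one-dimensional, spanned by $\sum_{i\in T}x_ip_J$.
\end{Lem}
\begin{proof}
We may assume $T\ne\emptyset$. Put $l=\max T$. If a face of $B|_W$ contains some
$x_i$ with $i<l$, then adding or removing $x_l$ gives a face again. So these faces
span an acyclic subcomplex of $R^B_W$. The quotient is $x_l\Lambda(B_l|_W)$. The
complex $B_l|_W$ is a cone unless $W\cap Y=Y_J$ with $J\subset\{l,\ldots,r\}$, and
then it equals $O_J$. The case $J=\emptyset$ gives weight one. Otherwise
$\sum_{i\in T}x_ip_J$ is a cocycle which maps to the generator $x_lp_J$.
\end{proof}

Now let $T\neq\emptyset$ and $W\cap Y=Y_J$ with $J\ne\emptyset$, and put
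$m=\min J$. For $i\in T$ with $i\le m$ define
\[
\theta_i=\sum_{l\in T}x_lx_i\,p_J\ \in R_W^2.
\]
This is the coboundary of $x_ip_J$ in $B|_W$.

\begin{Lem}\label{theta}
With this notation the following holds.
\begin{enumerate}
\item The classes of the $\theta_i$ span $H(R_W^2)$. They are independent if
$\max T>m$. Otherwise their only relation is $\sum_i\theta_i=0$.
\item If $\rho:L_i|_W\to O_J$ is a retraction, then
$\theta_i=\delta(x_i\,\rho^*p_J)$ in $R_W$.
\item If $O_J$ is null-homotopic in $L_i|_W$ for all $i\in T$ with $i\le m$, then
$H(R_W^2)\to H(R_W)$ is injective.
\end{enumerate}
\end{Lem}
\begin{proof}
The complex $B_i|_W$ is $O_J$ for $i\le m$ and a cone for $i>m$. Consider the
analogue of \eqref{ses} for $B$. By Lemma \ref{base}, the cohomology of its middle
term injects into that of its right hand term, which has the basis $x_ip_J$ for
$i\in T$, $i\le m$. The connecting map is therefore onto, and (1) follows.

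For (2), note that $\rho^*p_J$ is a cocycle of $L_i|_W$. Hence
$\delta(x_i\rho^*p_J)=\sum_lx_lx_i\rho^*p_J$. In this sum only faces of $B$ survive,
which leaves $\theta_i$.

Finally, the connecting map of \eqref{ses} factors through the restrictions from
$L_i|_W$ to $B_i|_W$. In the situation of (3) these are zero in reduced cohomology.
\end{proof}

We can compute Massey products of $k[\Delta]$ on $\Theta$. Let $U_1,\ldots,U_s$ be
blocks in $V$ and put $W_t=f^{-1}(U_t)$. Since $\Delta$ contains all edges, nonzero
classes on the $U_t$ have weight at least two. So the entries $a_{ij}$ with $i<j$
of a cochain system have weight at least three, and the value has weight at least
four. By Lemma \ref{lift}, $f^*$ is bijective on cochains of weight at least three.
We obtain:

\begin{Lem}\label{transfer}
Fix cocycles $a_t$ on $\Delta|_{U_t}$ of weight at least two. Then $f^*$ is a
bijection from the cochain systems for $a_1,\ldots,a_s$ on $\Delta$ to those for
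$f^*a_1,\ldots,f^*a_s$ on $\Theta$. The values correspond under the isomorphism
induced by $f^*$ in cohomology.\qed
\end{Lem}

\subsection{The Massey Products of Order Less Than $r$}
\begin{Prop}\label{vanish}
The ring $k[\Delta]$ satisfies $(B_{r-1})$.
\end{Prop}
\begin{proof}
Let $s$ be minimal such that $(B_s)$ fails, and suppose that $s<r$. By (M2) and
(M4) there is a cochain system with nonzero value on blocks $U_1,\ldots,U_s$.
Choose it with $\bigcup U_t$ minimal. Put $W_t=f^{-1}(U_t)$ and $W=\bigcup W_t$, and
pull the classes back to $\Theta$.

By Lemma \ref{transfer}, (M2) and (M3), all cochain systems for these classes on
$\Theta$ have the same value $\mu\ne0$. All systems for shorter consecutive
subsequences have value zero. By \eqref{relative} we can choose representatives
$a_{tt}\in R_{W_t}$. For any such choice we can then choose the $a_{ij}$ in
$R_{W_i\cup\dots\cup W_j}$, by induction on $j-i$. Hence $\mu$ comes from
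$H(R_W^2)$.

\medskip\noindent\emph{Claim 1: Each $a_{tt}$ has nonzero image in
$H(R^B_{W_t})$.}

Otherwise we change $a_{tt}$ by a coboundary of $R_{W_t}$ so that it vanishes on
$B$. Each of its monomials then contains a vertex of $X$ and a vertex outside
$X\cup Y$. So its product with any $x_l$ is zero. We may therefore take $a_{ij}=0$
whenever $i\le t\le j$ and $i<j$. This gives $\mu=0$, and Claim 1 follows.

\medskip
Put $T_t=\{i\mid x_i\in W_t\}$. By Claim 1 and Lemma \ref{base} we have
$W_t\cap Y=Y_{J_t}$, where
\begin{equation}\label{order}
T_t\ne\emptyset,\qquad J_t\ne\emptyset,\qquad\max T_t\le\min J_t.
\end{equation}
For each $i\in T_t$, the $x_i$-component of $a_{tt}$ in \eqref{ses} is a cocycle on
$L_i|_{W_t}$ whose class is nonzero on $O_{J_t}$. A cap $v$ with $c_i(v)\supset J_t$
spans a cone over $O_{J_t}$ in $L_i$. Therefore
\begin{equation}\label{nocap}
c_i(v)\not\supset J_t\quad\text{for all $i\in T_t$ and all caps $v\in W_t$.}
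\end{equation}
Put $T=\bigcup T_t$, $J=\bigcup J_t$ and $m=\min J$.

\medskip\noindent\emph{Claim 2: We have $J\ne[r]$ or $\Gamma\not\subset W$.}

Suppose not. Then $W$ contains $z_2,\ldots,z_r$, and hence $x_2,\ldots,x_r$. We
show by descending induction on $j\ge2$ that the block $W_t$ containing $x_j$ has
$T_t=J_t=\{j\}$. By \eqref{order} and the induction hypothesis, $J_t=\{j\}$. Suppose
that $i\in T_t$ and $i\ne j$. Put $C=[r]\setminus\{j\}$ and let $g$ be the point of
$F_{\{j\}}\cap F_C$. If $g\in W_t$, then the cap $(g,\{j\})$ violates \eqref{nocap},
since $c_i(g,\{j\})=\{j\}$. If $g$ lies in another block, then $(g,C)$ violates
\eqref{nocap} for that block, since $1\in C$ gives $c_l(g,C)=C$ for all $l$. This
completes the induction. Counting also the block which contains $p_1$, we get
$s\ge r$. This proves Claim 2.

\medskip\noindent\emph{Claim 3: Let $v\in W$ be a cap with $c_i(v)\supset J$ for
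some $i$. Then $m\in T$, $m>1$, $c_m(v)\not\supset J$, and $c_l(v)\supset J$ for all
$l\ne m$.}

Let $v\in W_t$ and $i'\in T_t$. By \eqref{nocap} we have
$c_{i'}(v)\not\supset J_t$. By the definition of $c_{i'}$, this is only possible if
$v=(g,C)$ with $J\subset C$ and $1<i'=\min C\in J_t$. Then $i'=m$, and Claim 3
follows.

\medskip
By Lemma \ref{theta}(1), $\mu$ is represented by a sum $\sum\lambda_i\theta_i$ over
$i\in T$, $i\le m$. By Claims 2 and 3, Lemma \ref{retract} applies to $i=m$. If no
cap as in Claim 3 exists, it applies to all $i\le m$, and Lemma \ref{theta}(2) gives
$\mu=0$. So such a cap $v$ exists. Then $m\in T$, and $\theta_m$ is a coboundary in
$R_W$. Since $\mu\neq0$, the set $T$ also contains an index less than $m$.

Put $W'=W\setminus\{x_m,z_m\}$. Cochain systems restrict to cochain systems, so
$\mu$ restricts to zero on $\Theta|_{W'}$ by the minimality of $\bigcup U_t$. The cap
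$v\in W'$ spans a cone over $O_J$ in $L_i$ for every $i<m$. By Lemma
\ref{theta}(3) and \eqref{relative}, the restriction of
$\sum_{i<m}\lambda_i\theta_i$ is therefore zero in $H(R^2_{W'})$. Now apply Lemma
\ref{theta}(1) to $W'$. Either all $\lambda_i$ with $i<m$ vanish, or they are all
equal and $\max T=m$. In both cases $\sum\lambda_i\theta_i$ is a multiple of
$\theta_m$. Hence $\mu=0$, a contradiction.
\end{proof}

\subsection{A Nonzero Massey Product of Order $r$}
\begin{Prop}\label{nonvanish}
The ring $k[\Delta]$ does not satisfy $(B_r)$.
\end{Prop}
\begin{proof}
We assign an index $\kappa(g)\ge2$ to each $g\in\Gamma_0$. Recall that the sets $C$
with $g\in F_C$ are pairwise disjoint. If some of them omit $1$, choose one of these
and let $\kappa(g)$ be its minimum. Otherwise there is at most one such set, and we
choose $\kappa(g)\ge2$ outside it. In both cases
\begin{equation}\label{kappa}
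g\in F_C\text{ and }\kappa(g)\in C\quad\Longrightarrow\quad\kappa(g)=\min C>1.
\end{equation}
We partition $V$ into the blocks
\[
U_j=\{x_j,p_j,q_j,p'_j,q'_j\}\cup\{g\in\Gamma_0\mid\kappa(g)=j\},\qquad j\in[r].
\]

Let $J=\{i,\ldots,j\}\ne[r]$ and $W=f^{-1}(U_i\cup\dots\cup U_j)$. We check
condition (a) of Lemma \ref{retract}. The caps $p'_l,q'_l$ in $W$ have $l\in J$, so
they satisfy it. Let $(g,C)\in W$ with $C\supset J$. Then $\kappa(g)\in J\subset C$,
and \eqref{kappa} gives $i=\min C>1$. Hence $i\notin c_i(g,C)$, as required. Let
$\rho_{ij}$ be the retraction constructed in that lemma, and put
\[
a_{ij}=-x_i\,\rho_{ij}^*(p_i\cdots p_j).
\]
In a product of two of these cochains only faces of $B$ survive. Thus for
$i<l\le j$
\[
\bar a_{i,l-1}\,a_{lj}=(-1)^{l-i}x_ip_i\cdots p_{l-1}\,x_lp_l\cdots p_j
=-x_lx_i\,p_i\cdots p_j.
\]
By Lemma \ref{theta}(2) the sum over $l$ equals $\delta a_{ij}$. So the $a_{ij}$
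form a cochain system on $\Theta$. Its value is the class of $-\theta_1$, taken for
$T=J=[r]$. This class is nonzero by Lemma \ref{null}, Lemma \ref{theta}(1),(3) and
\eqref{relative}.

Since $U_1$ contains no grid point, $a_{jj}=-x_j(p_j+p'_j)$ for all $j$. For
$j\ge2$ the vertex $z_j$ is adjacent to neither $p_j$ nor $p'_j$. So $a_{jj}$ is the
pullback of the cochain $-x_j(p_j+p'_j)$ on $\Delta|_{U_j}$. This is a cocycle,
because $f^*$ is injective in weight three. By Lemma \ref{transfer} our system comes
from a cochain system on $\Delta$ with nonzero value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cubic}]
Combine Lemma \ref{lift}, Propositions \ref{vanish} and \ref{nonvanish}, and (M1).
\end{proof}

\end{document}
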